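\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\upshape}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cppo}{\mathbf{Cppo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\elim}[1]{#1\!\setminus\!\epsilon}

\begin{document}

\title{How to Kill Epsilons without a Double Dagger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Proof that Eliminating Internal Transitions is Sound}
\institute{}
\maketitle

\begin{abstract}
Bonchi, Milius, Silva and Zanasi proved that eliminating the internal
transitions of a coalgebra preserves its canonical fixpoint semantics.
We give a short equational proof of their theorem. It uses no order on
morphisms, no double dagger law and no comparison of monads, but only the
two initial algebra-final coalgebra coincidences needed to state the
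result. Soundness therefore holds in every category in which its two
sides are defined.
\end{abstract}

\section{Introduction}

A state-based system with internal transitions can be modeled as a
coalgebra $e\colon X\to FX+X$, where $F$ describes the visible moves and
the second summand the silent ones. Bonchi, Milius, Silva and
Zanasi~\cite{BMSZ14,BMSZ15} associate with it a trace semantics $\sem e$
and a system $\elim e\colon X\to FX$ with visible moves only. Both are
obtained by mapping into a final coalgebra and then out of the same
object, viewed as an initial algebra. Their main theorem is that
\[
  \sem{\elim e}=\sem e .
\]
For non-deterministic automata this is the correctness of the usual
removal of $\epsilon$-transitions.

The proof in~\cite{BMSZ14} takes place in a category enriched over cpos
and has four stages. It identifies canonical solutions of equations with
least solutions. It then imports the double dagger law from the theory of
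iteration~\cite{BE93}. Next it proves a factorisation lemma for monad
morphisms. Finally it applies that lemma to an auxiliary monad
$F^*(X+\Id)$, whose solutions are compared with those of the free monad
$F^*$.

In this paper we replace all four stages by one observation. The system
$\elim e$ is defined as a composite $X\to N\to FX$, and the intermediate
object $N$ is \emph{itself a system with internal transitions}, in such a
way that $X\to N$ is a morphism of systems. Morphisms preserve the
semantics, so $\sem e$ can be computed on $N$. There it is determined by
initiality, and the theorem follows.

The general technique is not new. Using the initial algebra-final
coalgebra coincidence to determine a fixpoint operator that respects
morphisms goes back to Freyd~\cite{Freyd}, and was developed by Simpson
and Plotkin~\cite{SP00}, who derive the laws of iteration from a
sufficient supply of such coincidences. Our contribution is the system
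structure on $N$, and the resulting proof of soundness, which needs no
coincidence beyond the two that occur in the statement.

\paragraph{Synopsis.} Section~\ref{sec:prelim} fixes notation and
Section~\ref{sec:mot} shows the idea on automata. Section~\ref{sec:main}
contains the whole proof, and Section~\ref{sec:quot} extends it to
quotient semantics. The appendix checks that the hypotheses
of~\cite{BMSZ14} imply ours. No result of~\cite{BMSZ14} is assumed.

\section{Preliminaries}\label{sec:prelim}

We work in a category $\C$ with finite coproducts. The initial object is
$0$, copairing is written $[f,g]$, and we identify $Z+0$ with $Z$.

\subsection{Free Monads}

Let $F\colon\C\to\C$ be a functor such that every object $Y$ has a free
$F$-algebra $\tau_Y\colon FF^*Y\to F^*Y$, with universal arrow
$\eta_Y\colon Y\to F^*Y$. Then $F^*$ is a monad, whose multiplication
$\mu_Y$ is the $F$-algebra morphism with $\mu_Y\circ\eta_{F^*Y}=\id$. Put
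$\kappa=\tau\circ F\eta\colon F\Rightarrow F^*$. The free algebra on $0$
is the initial $F$-algebra, and we write
\[
  A=F^*0,\qquad a=\tau_0\colon FA\to A .
\]
We have $\mu_0\circ\kappa_A=a\circ F\mu_0\circ F\eta_A=a$. So, by
naturality, every $s\colon Z\to A$ satisfies
\begin{equation}\label{eq:free}
  \mu_0\circ F^*s\circ\kappa_Z=a\circ Fs,
  \qquad
  \mu_0\circ F^*s\circ\eta_Z=s .
\end{equation}

\subsection{Canonical Fixpoints}

The structure map of an initial algebra is invertible (Lambek's lemma).
A \emph{canonical fixpoint} of a functor $H$ is an initial algebra
$\iota\colon HI\to I$ whose inverse is a final coalgebra. For a coalgebra
$c\colon Z\to HZ$ we write ${!_c}\colon Z\to I$ for the unique coalgebra
morphism, that is, the unique arrow with
\[
  {!_c}=\iota\circ H{!_c}\circ c .
\]

Canonical fixpoints are commonly obtained from an order. A category is
\emph{$\cppo$-enriched} if each hom-set is a poset with a least element
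$\bot$ and joins of $\omega$-chains, and composition is continuous
(preserves these joins) in each argument. Composition is \emph{left
strict} if $\bot\circ f=\bot$ for all $f$. A functor is \emph{locally
continuous} if it is continuous on hom-sets. These notions play no role
in our proof of soundness.

\section{Motivating Example}\label{sec:mot}

Let $\C$ be the category of sets and relations and $FZ=1+\Sigma\times Z$,
with $1=\{\checkmark\}$. A coalgebra $e\colon X\to FX+X$ is an automaton
with $\epsilon$-transitions. An element $m\in FX$ is a visible move:
either accept, or read a letter and go to a given state.

Here $N=\mathbb N\times FX$. Elimination is the composite of two
relations. The first, $q\colon X\to N$, relates $x$ to $(k,m)$ if $x$ can
make $k$ silent steps followed by the move $m$. The second,
$r\colon N\to FX$, forgets $k$.

Now read $(k,m)$ as the state ``wait for $k$ steps, then do $m$''. This
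turns $N$ into an automaton, in which $(0,\checkmark)$ accepts and the
transitions are
\[
  (k+1,m)\xrightarrow{\ \epsilon\ }(k,m),
  \qquad
  (0,(\sigma,x))\xrightarrow{\ \sigma\ }n
  \quad\text{for each } n\in q(x).
\]
The relation $q$ is a morphism of automata, so $x$ accepts the same words
as the set of states $q(x)$. By induction on $k$, the words accepted by
$(k,m)$ depend on $m$ alone. Hence nothing is lost by forgetting $k$. The
general proof is this argument, with initiality of $N$ in place of the
induction.

\section{Canonical Fixpoint Solutions}\label{sec:main}

Let $T$ be a monad whose underlying functor has a canonical fixpoint
$\iota\colon TI\to I$. By initiality there is a unique $p\colon I\to T0$
with $p\circ\iota=\mu_0\circ Tp$. Following~\cite{BMSZ14}, the
\emph{canonical solution} of $c\colon Z\to TZ$ is
\[
  c^\dagger=p\circ{!_c}\colon Z\to T0 .
\]
We need two immediate properties. They are the axioms of a Bloom algebra
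in the sense of Ad\'amek, Haddadi and Milius~\cite{AHM14}.

\begin{lemma}\label{lem:laws}
\textup{(a)} $c^\dagger=\mu_0\circ Tc^\dagger\circ c$.
\textup{(b)} If $h$ is a coalgebra morphism from $c$ to $d$, then
$c^\dagger=d^\dagger\circ h$.
\end{lemma}
\begin{proof}
For (a), $p\circ{!_c}=p\circ\iota\circ T{!_c}\circ c
=\mu_0\circ T(p\circ{!_c})\circ c$. For (b), finality gives
${!_c}={!_d}\circ h$. \qed
\end{proof}

\subsection{Systems with Internal Behavior}

Fix a functor $F$ with free algebras and an object $X$.

\begin{assumption}\label{ass}
The functor $F^*$ has a canonical fixpoint $\iota\colon F^*I\to I$, and
the functor $FX+\Id$ has a canonical fixpoint $\nu\colon FX+N\to N$.
\end{assumption}

These are the data from which~\cite{BMSZ14} defines $\sem{-}$ and
$\elim e$. The hypotheses made there serve to provide them, as the next
proposition records. Its proof is standard and is given in the appendix.

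\begin{proposition}\label{prop:cppo}
Let $\C$ be $\cppo$-enriched, with left strict composition and continuous
copairing,\footnote{Continuity of copairing is used in~\cite{BMSZ14},
where it is described as automatic. It has to be counted among the
hypotheses. For example, order linear maps by $f\le g$ iff $f=0$ or
$f=g$, and let $F$ be constant at the ground field. The other hypotheses
hold, but the initial algebra of $FX+\Id$ is a countable direct sum and
the final coalgebra is the product, so that $\elim e$ need not be
defined.} and let $F$ be locally continuous. If $F^*$ and $FX+\Id$ have
initial algebras, then Assumption~\ref{ass} holds.
\end{proposition}

\paragraph{\bf \S1: Trace semantics.}
Take $T=F^*$ above, so that $T0=A$. The semantics of an \emph{$F$-system}
$d\colon Z\to FZ$ and of a \emph{system with internal transitions}
$e\colon Z\to FZ+Z$ are the arrows $Z\to A$ given by
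\[
  \sem d=(\kappa_Z\circ d)^\dagger,
  \qquad
  \sem e=([\kappa_Z,\eta_Z]\circ e)^\dagger .
\]
Lemma~\ref{lem:laws}(a) together with~\eqref{eq:free} gives
\begin{equation}\label{eq:fix}
  \sem e=[\,a\circ F\sem e,\ \sem e\,]\circ e .
\end{equation}
Lemma~\ref{lem:laws}(b) and naturality of $[\kappa,\eta]$ give, for a
second system $g$ with internal transitions and an arrow $h$ between the
state spaces,
\begin{equation}\label{eq:inv}
  g\circ h=(Fh+h)\circ e
  \quad\Longrightarrow\quad
  \sem e=\sem g\circ h .
\end{equation}
For $F$-systems, the one-step equation determines the semantics.

\begin{lemma}\label{lem:unique}
If $d\colon Z\to FZ$ and $s\colon Z\to A$ satisfy $s=a\circ Fs\circ d$,
then $s=\sem d$.
\end{lemma}
\begin{proof}
Regard $I$ as an $F$-algebra via $\iota\circ\kappa_I$, and let
$j\colon A\to I$ be the unique $F$-algebra morphism. By~\eqref{eq:free},
$p\circ\iota\circ\kappa_I=\mu_0\circ F^*p\circ\kappa_I=a\circ Fp$. So $p$
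is an $F$-algebra morphism too, and $p\circ j=\id_A$. Now
\[
  j\circ s=\iota\circ\kappa_I\circ F(j\circ s)\circ d
          =\iota\circ F^*(j\circ s)\circ\kappa_Z\circ d .
\]
Hence $j\circ s={!_{\kappa_Z\circ d}}$, and $s=p\circ j\circ s=\sem d$.
\qed
\end{proof}

\paragraph{\bf \S2: Elimination of internal transitions.}
A system $e\colon X\to FX+X$ is a coalgebra for $FX+\Id$. Finality and
initiality of $N$ give unique arrows $q\colon X\to N$ and
$r\colon N\to FX$ with
\begin{equation}\label{eq:qr}
  \nu^{-1}\circ q=(\id_{FX}+q)\circ e,
  \qquad
  r\circ\nu=[\id_{FX},r] .
\end{equation}
As in~\cite{BMSZ14}, we define $\elim e=r\circ q\colon X\to FX$. This is
the canonical solution of $e$ for the exception monad $FX+\Id$.

\paragraph{\bf \S3: Soundness.}
We can now prove the main theorem. By Proposition~\ref{prop:cppo}, it
includes the soundness theorem of~\cite[Section~4.1]{BMSZ14}.

\begin{theorem}[Soundness of $\epsilon$-elimination]\label{thm:main}
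Under Assumption~\ref{ass}, every $e\colon X\to FX+X$ satisfies
$\sem{\elim e}=\sem e$.
\end{theorem}
\begin{proof}
Write $s=\sem e$. Make $N$ into a system with internal transitions by
\[
  g=\bigl(N\xrightarrow{\ \nu^{-1}\ }FX+N
           \xrightarrow{\ Fq+\id_N\ }FN+N\bigr).
\]
By~\eqref{eq:qr} we have $g\circ q=(Fq+q)\circ e$, so $s=\sem g\circ q$
by~\eqref{eq:inv}. Therefore
\[
\begin{array}{rcl@{\qquad}l}
  \sem g\circ\nu
   &=& [\,a\circ F\sem g,\ \sem g\,]\circ(Fq+\id_N)
   & \text{by \eqref{eq:fix} for $g$}\\[2pt]
   &=& [\,a\circ Fs,\ \sem g\,]
   & \text{as $\sem g\circ q=s$,}\\[6pt]
  (a\circ Fs\circ r)\circ\nu
   &=& [\,a\circ Fs,\ a\circ Fs\circ r\,]
   & \text{by \eqref{eq:qr}.}
\end{array}
\]
Thus $\sem g$ and $a\circ Fs\circ r$ are both algebra morphisms from
$(N,\nu)$ to the algebra $[a\circ Fs,\id_A]\colon FX+A\to A$. By
initiality they are equal. Precomposing with $q$ yields
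\[
  s=a\circ Fs\circ(\elim e),
\]
and Lemma~\ref{lem:unique} gives $s=\sem{\elim e}$. \qed
\end{proof}

\begin{remark}
Coalgebraic $\epsilon$-elimination in Kleisli categories was studied
earlier by Silva and Westerbaan~\cite{SW13}. Brengos~\cite{Brengos14}
defines the trace semantics of systems with internal moves by a uniform
fixpoint operator, and~\eqref{eq:inv} is a uniformity property of that
kind.
\end{remark}

The proof also covers cases that are out of reach of least fixpoints.

\begin{example}\label{ex:weights}
Let $S=\{0,1,\infty\}$ be the familiar complete semiring obtained from
$\mathbb N\cup\{\infty\}$ by identifying all positive integers. In $S$ we
have $1+1=1$, while a sum of infinitely many $1$'s is $\infty$. Let $\C$
be the category of sets and $S$-valued matrices, with disjoint unions as
coproducts. For sets $K$ and $L$, the functor $K+L\times\Id$ has the
canonical fixpoint $L^*\times K$. Indeed, the equation for an algebra
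morphism out of this object defines the rows of a matrix by recursion on
word length, and the equation for a coalgebra morphism into it defines
the columns likewise. For $F=1+\Sigma\times\Id$, both
$F^*=\Sigma^*+\Sigma^*\times\Id$ and $FX+\Id$ have this form. So
Theorem~\ref{thm:main} applies.

Let $e$ have one state, with acceptance weight $1$ and a silent loop of
weight $1$. Then $q$ gives weight $1$ to every $(k,\checkmark)$, and
$\elim e$ accepts with weight $\infty$. Suppose $\C$ had an enrichment as
in Proposition~\ref{prop:cppo}. Left strictness forces
$\bot=\bot\circ0=0$. By the construction in the appendix,
$q=\bigsqcup_k q_k$ with $q_0=0$ and
$r\circ q_{k+1}=[\id,r\circ q_k]\circ e$. The arrows $r\circ q_k$ for
$k\ge1$ are all equal and accept with weight $1$. So does their join
$\elim e$, a contradiction. Hence no such enrichment exists.
\end{example}

\section{Quotient Semantics}\label{sec:quot}

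To treat equations on labels, such as those of Mazurkiewicz traces,
\cite{BMSZ14} also considers a monad morphism
$\gamma\colon F^*\Rightarrow Q$, where $Q$ has a canonical fixpoint.
Write $(-)^\sim$ for the canonical solution operator of $Q$. The
\emph{quotient semantics} of $c\colon Z\to F^*Z$ is
$\sem c_\sim=(\gamma_Z\circ c)^\sim$. It extends to the two kinds of
system of \S1 by composing with $\kappa$ and $[\kappa,\eta]$, as before.
Soundness for this semantics needs no order either. It suffices to
evaluate it on the final coalgebra, as is done for Bloom algebras
in~\cite{AHM14}.

\begin{corollary}\label{cor:quot}
Under Assumption~\ref{ass}, $\sem c_\sim=\gamma_0\circ c^\dagger$ for
every $c\colon Z\to F^*Z$. Consequently
$\sem{\elim e}_\sim=\sem e_\sim$ for every $e\colon X\to FX+X$.
\end{corollary}
\begin{proof}
Put $u=\sem{\iota^{-1}}_\sim\colon I\to Q0$ and
$\beta=\mu^Q_0\circ\gamma_{Q0}$. Lemma~\ref{lem:laws} for $Q$ and
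naturality of $\gamma$ give
\[
  u\circ\iota=\beta\circ F^*u,
  \qquad
  \sem c_\sim=u\circ{!_c}.
\]
Since $\gamma$ preserves multiplication, we also have
$\gamma_0\circ p\circ\iota=\gamma_0\circ\mu_0\circ F^*p
=\beta\circ F^*(\gamma_0\circ p)$. Initiality of $I$ gives
$u=\gamma_0\circ p$, which proves the first claim. The second follows by
composing Theorem~\ref{thm:main} with $\gamma_0$. \qed
\end{proof}

\section{Discussion}

Our comparison has been with the proof in~\cite{BMSZ14}; we have not
compared the text of the journal version~\cite{BMSZ15}. One could also
shorten that proof within the ordered setting, by replacing the double
dagger law and the factorisation lemma with the usual fixpoint induction.
That route still has to identify both canonical solutions with least
ones, and then to prove two inequalities using the enrichment. The
proof of Theorem~\ref{thm:main} needs neither step, and
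Example~\ref{ex:weights} shows that it is strictly more general.

The authors of~\cite{BMSZ14} ask when the initial algebra-final coalgebra
coincidence implies the double dagger law, with the aim of freeing their
theory from $\cppo$-enrichment. We do not settle that question.
Theorem~\ref{thm:main} and Corollary~\ref{cor:quot} show that, for the
soundness of $\epsilon$-elimination, the enrichment can be dropped
whatever the answer.

\begin{thebibliography}{9}

\bibitem{AHM14}
Ad\'amek, J., Haddadi, M., Milius, S.: Corecursive algebras, corecursive
monads and Bloom monads. Log. Methods Comput. Sci. 10(3:19) (2014)

\bibitem{BE93}
Bloom, S.L., \'Esik, Z.: Iteration Theories: The Equational Logic of
Iterative Processes. Springer (1993)

\bibitem{BMSZ14}
Bonchi, F., Milius, S., Silva, A., Zanasi, F.: How to kill epsilons with
a dagger: a coalgebraic take on systems with algebraic label structure.
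In: CMCS 2014. LNCS 8446, pp. 53--74. Springer (2014). Full version:
arXiv:1402.4062

\bibitem{BMSZ15}
Bonchi, F., Milius, S., Silva, A., Zanasi, F.: Killing epsilons with a
dagger: a coalgebraic study of systems with algebraic label structure.
Theoret. Comput. Sci. 604, 102--126 (2015)

\bibitem{Brengos14}
Brengos, T.: On coalgebras with internal moves. arXiv:1402.6281 (2014)

\bibitem{Freyd}
Freyd, P.J.: Remarks on algebraically compact categories. In:
Applications of Categories in Computer Science. LMS Lecture Note Series
177, pp. 95--106. Cambridge University Press (1992)

\bibitem{SW13}
Silva, A., Westerbaan, B.: A coalgebraic view of $\epsilon$-transitions.
In: CALCO 2013. LNCS 8089. Springer (2013)

\bibitem{SP00}
Simpson, A., Plotkin, G.: Complete axioms for categorical fixed-point
operators. In: LICS 2000. IEEE (2000)

\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:cppo}}

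This appendix only shows that $\sem{-}$ and $\elim e$ are defined in the
ordered setting, which any proof of soundness presupposes. The first step
is Freyd's theorem~\cite{Freyd}, and the second is a variant of an
argument in~\cite{BMSZ14}.

\paragraph{An initial algebra $\iota\colon HI\to I$ of a locally
continuous functor is a canonical fixpoint.}
Given $c\colon Z\to HZ$, put $h_0=\bot$ and
$h_{k+1}=\iota\circ Hh_k\circ c$. This is a chain, and by continuity its
join is a coalgebra morphism from $c$ to $\iota^{-1}$. Let $(\pi_k)$ be
the chain obtained for $c=\iota^{-1}$. Its join is an algebra
endomorphism of $I$, and so equals $\id_I$. If $h$ is any coalgebra
morphism from $c$ to $\iota^{-1}$, then $\pi_k\circ h=h_k$ for all $k$.
The case $k=0$ is left strictness, and
$\pi_{k+1}\circ h=\iota\circ H(\pi_k\circ h)\circ c$ gives the inductive
step. Hence $h=\bigsqcup_k\pi_k\circ h=\bigsqcup_k h_k$, which proves
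uniqueness.

\paragraph{The functors $FX+\Id$ and $F^*$ are locally continuous.}
For the first, this follows from continuity of copairing and composition.
For the second, let $f\colon Y\to Y'$. The arrow $[\tau_Y,\eta_Y]$ is an
initial algebra for $F(-)+Y$, hence invertible, and $F^*f$ is the unique
fixpoint of
\[
  \Phi_f(h)=[\,\tau_{Y'}\circ Fh,\ \eta_{Y'}\circ f\,]
            \circ[\tau_Y,\eta_Y]^{-1}.
\]
This expression is continuous in $(f,h)$. Therefore
$F^*f=\bigsqcup_k\Phi_f^k(\bot)$, and by induction each $\Phi_f^k(\bot)$
is continuous in $f$. A pointwise join of a chain of continuous maps is
continuous, so $f\mapsto F^*f$ is continuous. \qed

\end{document}
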